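\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=23cm,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{problem}{\bf Problem}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathbb E}

\title{\bf Cross-intersection theorems for spread hereditary families with applications to two conjectures of Borg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
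\maketitle

\begin{abstract}
An Erd\H{o}s--Ko--Rado theorem holds in every sufficiently spread family of $k$-sets, but the required spreadness grows linearly with $k$. We show that the dependence on $k$ disappears for hereditary families. If a hereditary family, or more generally a decreasing weight, is weakly $(r,t)$-spread with $r\ge Ct^2\log^2(2t)$, then its largest $t$-intersecting subfamilies are $t$-stars, whatever the sizes of its members. This is a $t$-intersection analogue of Chv\'atal's conjecture. We prove it in product form, for cross $t$-intersecting pairs.

We give two applications. First, we prove a conjecture of Borg on signed sets: once the number of signs exceeds a bound depending only on $t$, the largest $t$-intersecting families of signed sets over an arbitrary family are $t$-stars. Second, we show that the same conclusion holds in the $k$-th level of any hereditary family whose maximal sets have size at least $3Ct^2\log^2(2t)(k-t+1)$. For each fixed $t$, this establishes another conjecture of Borg up to a constant factor. The case $t=1$ does the same for the Holroyd--Talbot conjecture.

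The main tool is an approximation of cross $t$-intersecting pairs by pairs consisting of sets of bounded size. Its proof replaces the spread lemma by a Fourier-analytic inequality in which $k$ does not appear.
\end{abstract}

\section{Introduction}

A basic question of extremal set theory asks which families of sets have stars as their largest intersecting subfamilies. The model answer is the Erd\H{o}s--Ko--Rado theorem, and much work has gone into finding general conditions on the ambient family under which its conclusion survives.

We first fix some notation. Write $[n]=\{1,\ldots,n\}$. Two families $\cF_1,\cF_2\subseteq2^{[n]}$ are \emph{cross $t$-intersecting} if $|A\cap B|\ge t$ whenever $A\in\cF_1$ and $B\in\cF_2$. A family $\cF$ is \emph{$t$-intersecting} if this holds with $\cF_1=\cF_2=\cF$. For a set $S$ and families $\cA,\cS$, put
\[
\cA[S]=\{A\in\cA:S\subseteq A\},\qquad \cA[\cS]=\bigcup_{S\in\cS}\cA[S],\qquad \Delta_j(\cA)=\max_{|S|=j}|\cA[S]|.
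\]
When $|T|=t$, we call $\cA[T]$ the \emph{$t$-star} of $\cA$ with center $T$. The symbol $\log$ denotes the logarithm to base $2$.

\begin{theorem}[\cite{EKR,Frankl,Wilson}]
If $k\ge t\ge1$ and $n\ge(t+1)(k-t+1)$, then no $t$-intersecting subfamily of $\binom{[n]}k$ is larger than a $t$-star.
\end{theorem}

The spread approximation method of Kupavskii and Zakharov \cite{KZ} extends this theorem to many other ambient families. Following Kupavskii \cite{Kpart}, call $\cA$ \emph{weakly $(r,t)$-spread} if $\Delta_t(\cA)>0$ and
\begin{equation}\label{spread}
\Delta_{t+j}(\cA)\le r^{-j}\Delta_t(\cA)\quad\mbox{for all }j\ge0.
\end{equation}
He showed that this condition alone gives an Erd\H{o}s--Ko--Rado theorem in a $k$-uniform family when $r\ge24k$. Wen and Lv lowered the bound to $2ek$ and proved a product version.

\begin{theorem}[\cite{WL}]\label{thmWL}
Let $k\ge\ell>t$ and $r\ge2e\max\{(t+2)^2,k^2/(k-t)\}$. Let $\cA_1$ and $\cA_2$ be weakly $(r,t)$-spread families of $k$-sets and $\ell$-sets, respectively. If $\cF_1\subseteq\cA_1$ and $\cF_2\subseteq\cA_2$ are cross $t$-intersecting, then $|\cF_1||\cF_2|\le\Delta_t(\cA_1)\Delta_t(\cA_2)$.
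\end{theorem}

In this generality $r$ must grow linearly with $k$. To see this, take disjoint $k$-sets $Y_1,\ldots,Y_{k-1}$ and a further point $x$. Let $\cA$ consist of $Y_1$ and all sets $\{x,y_1,\ldots,y_{k-1}\}$ with $y_i\in Y_i$. Then $\cA$ is weakly $(k,1)$-spread and intersecting, and $|\cA|=\Delta_1(\cA)+1$. On the other hand, $\binom{[n]}k$ is weakly $(r,t)$-spread with $r=(n-t)/(k-t)$, and there a value of $r$ of order $t$ already suffices. It is therefore natural to look for a general condition under which the threshold does not depend on $k$.

We show that closure under subsets is such a condition. A family $\cH$ is \emph{hereditary} if all subsets of its members belong to $\cH$. Chv\'atal \cite{Chvatal} conjectured that no intersecting subfamily of a hereditary family is larger than its largest $1$-star. This was recently proved by Chang, Liu and Liu \cite{CLL}, and a short spectral proof was given by Ellis, Filmus and Friedgut \cite{EFF}.

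Our starting point, Lemma \ref{lempsi}, adapts the idea of the spectral proof. One studies the span of the monomials indexed by a subfamily, and one estimates a Hilbert--Schmidt norm in the Fourier basis. That argument compares an intersecting family with $1$-stars. For $t\ge2$ we need a comparison with $t$-stars, which may be smaller by an unbounded factor. The new steps are an inequality that removes all Fourier levels below a prescribed one (Lemma \ref{lemsupport}), and a branching procedure that splits an arbitrary family into pieces to which this inequality applies. No result of \cite{CLL,EFF} is assumed.

\subsection{Erd\H{o}s--Ko--Rado theorems for spread hereditary families}

It is convenient to work with weights. A \emph{weight} is a function $w:2^{[n]}\to[0,\infty)$. It is \emph{decreasing} if $w(A)\ge w(B)$ whenever $A\subseteq B$. Put
\[
w(\cF)=\sum_{A\in\cF}w(A)\qquad\mbox{and}\qquad\Delta_j(w)=\max_{|S|=j}\sum_{A\supseteq S}w(A),
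\]
with $\Delta_j(w)=0$ for $j>n$. Weak $(r,t)$-spreadness of a weight is defined as in \eqref{spread}. The indicator function of a hereditary family is a decreasing weight. Throughout the paper,
\[
r_0(t)=Ct^2\log^2(2t),
\]
where $C$ is a sufficiently large absolute constant. Our main result is the following.

\begin{theorem}\label{thmmain}
Let $t\ge1$ and $r\ge r_0(t)$, and let $w_1,w_2$ be decreasing weakly $(r,t)$-spread weights. If $\cF_1,\cF_2\subseteq2^{[n]}$ are cross $t$-intersecting, then
\[
w_1(\cF_1)\,w_2(\cF_2)\le\Delta_t(w_1)\Delta_t(w_2).
\]
Moreover, if equality holds, then some $t$-set lies in every member of $\cF_1\cup\cF_2$.

In particular, the largest $t$-intersecting subfamilies of a weakly $(r,t)$-spread hereditary family are exactly its largest $t$-stars.
\end{theorem}

For $t=1$, the bound for a single hereditary family holds without spreadness, by \cite{CLL,EFF}. For $t\ge2$ some spreadness is necessary. Indeed, for $r\ge2$ the weight $w(A)=(r-1)^{-|A|}$ is decreasing and weakly $(r,t)$-spread, and the family $\{A:|A\cap[t+2]|\ge t+1\}$ outweighs every $t$-star when $r<t+1$.

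\subsection{Uniform subfamilies of hereditary families}

Let $\cH^{(k)}$ and $\cH^{(\le k)}$ consist of the members of $\cH$ of size $k$ and of size at most $k$, respectively. Let $\beta(\cH)$ be the least size of an inclusion-maximal member of $\cH$. Holroyd and Talbot \cite{HT} conjectured that, if $\cH$ is the family of independent sets of a graph and $\beta(\cH)\ge2k$, then no intersecting subfamily of $\cH^{(k)}$ is larger than the largest $1$-star of $\cH^{(k)}$. Borg proposed the following extension.

\begin{conjecture}[\cite{BorgH}]\label{conjH}
If $\cH$ is hereditary and $\beta(\cH)\ge(t+1)(k-t+1)$, then no $t$-intersecting subfamily of $\cH^{(k)}$ is larger than the largest $t$-star of $\cH^{(k)}$.
\end{conjecture}

Borg \cite{BorgH} proved the conclusion for $\beta(\cH)\ge(k-t)\binom{3k-2t-1}{t+1}+k$. Kupavskii \cite{Kher} proved it when $\beta=\beta(\cH)$ is at least a large constant times both $kt\log^2(\beta/k)$ and $k\log k$. The factor $\log k$ comes from the spread lemma \cite{ALWZ}. To our knowledge, the next theorem is the first with a bound that is linear in $k$ for every fixed $t$.

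\begin{theorem}\label{thmlevels}
Let $k\ge k_1,k_2\ge t\ge1$. For $i=1,2$, let $\cH_i$ be a hereditary family with
\[
\beta(\cH_i)\ge3r_0(t)(k-t+1),
\]
and let $\cH_i^{(k_i)}\subseteq\cA_i\subseteq\cH_i^{(\le k_i)}$. If $\cF_1\subseteq\cA_1$ and $\cF_2\subseteq\cA_2$ are cross $t$-intersecting, then
\[
|\cF_1||\cF_2|\le\Delta_t(\cA_1)\Delta_t(\cA_2).
\]
Equality holds if and only if there is a $t$-set $T$ with $\cF_i=\cA_i[T]$ and $|\cA_i[T]|=\Delta_t(\cA_i)$ for $i=1,2$.
\end{theorem}

Taking $\cF_1=\cF_2$ and $\cA_1=\cA_2=\cH^{(k)}$ gives Conjecture \ref{conjH} up to a factor $O(t\log^2(2t))$ in the hypothesis. For $t=1$ it gives the Holroyd--Talbot conjecture with $2k$ replaced by $3Ck$.

\subsection{Signed sets}

For an arbitrary family $\cK\subseteq2^{[n]}$, the family of \emph{$q$-signed sets} over $\cK$ is
\[
\Sigma_q(\cK)=\big\{\{(a,f(a)):a\in A\}\;:\;A\in\cK,\ f:A\to[q]\big\}.
\]
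Borg proved that its largest $t$-intersecting subfamilies are $t$-stars once $q$ is large in terms of $t$ and the largest size of a member of $\cK$. He conjectured that the second dependence is unnecessary.

\begin{conjecture}[\cite{BorgS}]\label{conjS}
For every $t$ there is $q_0(t)$ with the following property. If $q\ge q_0(t)$ and $\cK$ has a member of size at least $t$, then the largest $t$-intersecting subfamilies of $\Sigma_q(\cK)$ are $t$-stars.
\end{conjecture}

\begin{theorem}\label{thmsigned}
Let $q\ge3$, and suppose that $\cA_1=\Sigma_q(\cK_1)$ and $\cA_2=\Sigma_q(\cK_2)$ are weakly $(r_0(t),t)$-spread. Then the inequality and the characterization of equality in Theorem \ref{thmlevels} hold for all cross $t$-intersecting $\cF_1\subseteq\cA_1$ and $\cF_2\subseteq\cA_2$. In particular, Conjecture \ref{conjS} is true with $q_0(t)=r_0(t)$.
\end{theorem}

\subsection{Approximation by sets of bounded size}

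These results rest on a structure theorem. It extends to all spread hereditary families the approximation by small sets that Dinur and Friedgut \cite{DF} obtained for intersecting subfamilies of $\binom{[n]}k$. In contrast with the approximations of \cite{KZ,Kher,WL}, neither the hypothesis nor the conclusion involves the sizes of the members of $\cF_1$ and $\cF_2$.

\begin{theorem}\label{thmapprox}
Let $s\ge t\ge1$ and $r\ge100s$, and let $w_1,w_2$ be decreasing weakly $(r,t)$-spread weights. If $\cF_1,\cF_2$ are cross $t$-intersecting, then there are cross $t$-intersecting families $\cS_1,\cS_2$, possibly empty, of sets of size less than $s$ such that
\[
w_i(\cF_i\setminus\cF_i[\cS_i])\le(1200s)^{2s}\,r^{t-s}\Delta_t(w_i)\quad\mbox{for }i=1,2.
\]
If $\cF_1=\cF_2$ and $w_1=w_2$, then we may take $\cS_1=\cS_2$.
\end{theorem}

\subsection{Organization}

Section \ref{secfourier} contains the Fourier-analytic bounds on the weight of an up-set. In Section \ref{secbranch} we describe the branching procedure and prove Theorem \ref{thmapprox}. In Section \ref{seccover} we combine it with the $t$-cover method to obtain a stability result, and we deduce Theorems \ref{thmmain}, \ref{thmlevels} and \ref{thmsigned}. Section \ref{secremarks} discusses what remains open.

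\section{The weight of an up-set}\label{secfourier}

Let $\Omega$ be a finite set. We write $\mu$ for the uniform probability measure on $2^\Omega$ and $\E$ for the corresponding expectation. The functions $\chi_S(X)=(-1)^{|S\cap X|}$ form an orthonormal basis, and we put $\hat f(S)=\E[f\chi_S]$. We use two standard facts. \emph{Harris' inequality} \cite{Harris} states that $\E[fg]\ge\E f\cdot\E g$ for decreasing functions $f$ and $g$. \emph{Bonami's inequality} \cite{Bonami} (see also \cite[Chapter 9]{OD}) states that
\begin{equation}\label{bonami}
\sum_S\rho^{|S|}\hat f(S)^2\le\big(\E|f|^{1+\rho}\big)^{2/(1+\rho)}\quad\mbox{for }0\le\rho\le1.
\end{equation}

An \emph{up-set} is a family closed under taking supersets in $\Omega$, and $\cF^\uparrow$ is the smallest up-set containing $\cF$. For an up-set $\cU$, a set $J\subseteq\Omega$ and a weight $w$ on $2^\Omega$, put
\[
\cU^J=\{X\subseteq\Omega:X\cup J\in\cU\}\qquad\mbox{and}\qquad\Lambda_s(w)=\max_{j\ge s}16^j\Delta_j(w).
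\]

The first lemma represents the weight of an up-set as the mean of a function with little Fourier mass on high levels. It is the only place in this section where $w$ has to be decreasing.

\begin{lemma}\label{lempsi}
Let $w$ be a decreasing weight and $\cU$ an up-set. There is a function $\psi:2^\Omega\to\mathbb R$ that vanishes outside $\cU$, has $\E\psi=w(\cU)$, and satisfies
\[
\sum_{|T|\ge2s}2^{|T|}\hat\psi(T)^2\le\Lambda_s(w)\,w(\cU)\quad\mbox{for all }s\ge1.
\]
\end{lemma}

\begin{proof}
The level sets of $w$ are hereditary, so $w$ is a finite sum $\sum_yc_y\mathbf 1_{\cH_y}$ with $c_y>0$ and each $\cH_y$ hereditary. For $A\subseteq\Omega$, let $e_A(X)=1$ if $A\subseteq X$ and $e_A(X)=0$ otherwise. These functions are linearly independent, and $\hat e_A(S)=0$ unless $S\subseteq A$. Let $V_y$ be the span of the $e_A$ with $A\in\cU\cap\cH_y$. Then $\dim V_y=|\cU\cap\cH_y|$. Every function in $V_y$ vanishes outside $\cU$ and has its Fourier support in $\cH_y$.

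With $u$ ranging over an orthonormal basis of $V_y$, define
\[
\psi_y=\sum_uu^2,\qquad P_y(S,S')=\sum_u\hat u(S)\hat u(S'),\qquad\psi=\sum_yc_y\psi_y.
\]
Then $\psi$ vanishes outside $\cU$, and $\E\psi=\sum_yc_y\dim V_y=w(\cU)$. The matrix $P_y$ is an orthogonal projection of rank $\dim V_y$, so the sum of the squares of its entries is $\dim V_y$. Hence the numbers
\[
Q(T)=\sum_yc_y\sum_SP_y(S,S\triangle T)^2
\]
satisfy $\sum_TQ(T)=w(\cU)$.

We have $\hat\psi(T)=\sum_yc_y\sum_SP_y(S,S\triangle T)$, and a term vanishes unless both $S$ and $S\triangle T$ lie in $\cH_y$. By the Cauchy--Schwarz inequality,
\[
\hat\psi(T)^2\le Q(T)\sum_S\min\{w(S),w(S\triangle T)\}.
\]
Split the last sum according to $R=S\cap T$. The set $S$ contains $R$, the set $S\triangle T$ contains $T\setminus R$, and one of $R$ and $T\setminus R$ has size at least $j=\lceil|T|/2\rceil$. So each of the $2^{|T|}$ choices of $R$ contributes at most $\Delta_j(w)$. For $|T|\ge2s$ this gives
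\[
2^{|T|}\hat\psi(T)^2\le4^{|T|}\Delta_j(w)Q(T)\le\Lambda_s(w)Q(T).
\]
Summing over $T$ completes the proof.
\end{proof}

The second lemma goes in the opposite direction. It shows that a function supported on a suitable up-set must have some Fourier mass on high levels.

\begin{lemma}\label{lemsupport}
Let $s\ge1$, let $\psi$ vanish outside an up-set $\cU$, and put $H=\sum_{|T|\ge2s}2^{|T|}\hat\psi(T)^2$. The following hold.
\begin{itemize}
\item[\rm(i)] If $\mu(\cU)\le16^{-s}/2$, then $(\E\psi)^2\le2\mu(\cU)H$.
\item[\rm(ii)] If $L\ge1$ and $\mu(\cU^J)\le1-e^{-L}$ whenever $|J|<2s$, then $(\E\psi)^2\le e^L(36Ls)^{2s}H$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $W_l=\sum_{|T|=l}\hat\psi(T)^2$, so that $W_0=(\E\psi)^2$. For $J\subseteq\Omega$, define
\[
\psi_J(X)=2^{-|J|}\sum_{I\subseteq J}(-1)^{|I|}\psi\big((X\setminus J)\cup I\big)=\sum_{T\subseteq\Omega\setminus J}\hat\psi(J\cup T)\chi_T(X).
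\]
Since $\cU$ is an up-set, the first expression shows that $\psi_J$ vanishes outside $\cU^J$.

(i) Write $m=\mu(\cU)$. If $|J|=j<2s$, then $\mu(\cU^J)\le2^jm\le1/2$. The Cauchy--Schwarz inequality gives $\hat\psi(J)^2=(\E\psi_J)^2\le2^jm\,\E\psi_J^2$, and hence
\[
\hat\psi(J)^2\le2^{j+1}m\sum_{T\supsetneq J}\hat\psi(T)^2.
\]
Put $M=\sum_{l\ge1}2^lW_l$. Summing over all $J$ of size $j$ yields
\[
W_j\le2^{j+1}m\sum_{l>j}\binom ljW_l\le2^{j+1}mM.
\]
It follows that $M-H=\sum_{j=1}^{2s-1}2^jW_j\le16^smM\le M/2$, so $M\le2H$. The case $j=0$ now gives $W_0\le2m\sum_{l\ge1}W_l\le mM\le2mH$.

(ii) Put $d=2s$ and fix $J$ with $|J|<d$. Let $\delta=1-\mu(\cU^J)\ge e^{-L}$. Let $h$ be equal to $1/\delta$ outside $\cU^J$ and to $0$ on $\cU^J$. Then $\hat h(\emptyset)=1$ and $h\psi_J=0$, so
\begin{equation}\label{expand}
\hat\psi(J)=-\sum_{\emptyset\ne T\subseteq\Omega\setminus J}\hat h(T)\hat\psi(J\cup T).
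\end{equation}
Parseval's identity and \eqref{bonami} with $\rho=1/L$ give
\[
\sum_T\hat h(T)^2\le e^L\qquad\mbox{and}\qquad\sum_TL^{-|T|}\hat h(T)^2\le\delta^{-2\rho/(1+\rho)}\le e^2.
\]
With $\omega(i)=\min\{L^i,e^L\}$, we obtain $\sum_T\hat h(T)^2/\omega(|T|)\le1+e^2<9$. Apply the Cauchy--Schwarz inequality to \eqref{expand} and sum over all $J$ of size $j$. This gives
\begin{equation}\label{recursion}
W_j\le9\sum_{l>j}\omega(l-j)\binom ljW_l\quad\mbox{for }0\le j<d.
\end{equation}

Start with $j=0$ and substitute \eqref{recursion} repeatedly until only levels $l\ge d$ remain. We get one term for each chain $0=j_0<j_1<\cdots<j_p<d\le l$, and there are $2^{d-1}$ chains for each $l$. In the term of such a chain, the factors $9$ contribute at most $9^d$, and the factors $\omega$ contribute at most $L^{j_p}e^L\le L^de^L$. The binomial coefficients contribute
\[
\binom l{j_p}\prod_{i<p}\binom{j_{i+1}}{j_i}\le2^lj_p!\le2^ld^d.
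\]
Therefore $W_0\le e^L(18Ld)^d\sum_{l\ge d}2^lW_l$, as claimed.
\end{proof}

Applying Lemma \ref{lemsupport} to the function from Lemma \ref{lempsi}, we obtain our substitute for the spread lemma.

\begin{proposition}\label{propkey}
Let $s\ge1$, let $w$ be a decreasing weight, and let $\cU$ be an up-set. The following hold.
\begin{itemize}
\item[\rm(i)] If $\mu(\cU)\le16^{-s}/2$, then $w(\cU)\le2\mu(\cU)\Lambda_s(w)$.
\item[\rm(ii)] If $L\ge1$ and $\mu(\cU^J)\le1-e^{-L}$ whenever $|J|<2s$, then $w(\cU)\le e^L(36Ls)^{2s}\Lambda_s(w)$.
\end{itemize}
\end{proposition}

\section{The branching procedure}\label{secbranch}

In this section $w$ is a decreasing weakly $(r,t)$-spread weight on $2^{[n]}$ with $r\ge16$, normalized so that $\Delta_t(w)=1$. For $X\subseteq[n]$, the formula $w_X(A)=w(A\cup X)$ defines a decreasing weight on the subsets of $[n]\setminus X$. Since $\Delta_j(w_X)\le\Delta_{j+|X|}(w)$, we have
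\begin{equation}\label{lambda}
\Lambda_s(w_X)\le16^sr^{t-s-|X|}\quad\mbox{for }s\ge t.
\end{equation}

The next lemma arranges the hypothesis of Proposition \ref{propkey} (ii) by deleting a few stars. The greedy deletion is in the spirit of the regularity lemmas of the junta method \cite{KL}.

\begin{lemma}\label{lemregular}
Let $s\ge t$, $L\ge1$ and $X\subseteq[n]$. Let $\cG$ be a family of subsets of $\Omega=[n]\setminus X$ with $\mu(\cG^\uparrow)\le1-2e^{-L}$. Then there is a family $\cB$ of non-empty subsets of $\Omega$, each of size at most $2s$, such that
\[
\sum_{B\in\cB}(6s)^{-|B|}\le2L\qquad\mbox{and}\qquad w_X(\cG\setminus\cG[\cB])\le e^L(144Ls)^{2s}\,r^{t-s-|X|}.
\]
\end{lemma}

\begin{proof}
For $\cR\subseteq2^\Omega$, write $\nu(\cR)=1-\mu(\cR^\uparrow)$. Start with $\cR=\cG$ and $\cB=\emptyset$. As long as there is a set $B\subseteq\Omega$ with $1\le|B|\le2s$ and
\[
\nu(\cR\setminus\cR[B])\ge\big(1+(6s)^{-|B|}\big)\nu(\cR),
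\]
add $B$ to $\cB$ and replace $\cR$ by $\cR\setminus\cR[B]$. Each step deletes a member of $\cR$, so the process stops. The value of $\nu$ starts at $2e^{-L}$ or more and never exceeds $1$. Since $\ln(1+x)\ge x/2$ on $[0,1]$, the first inequality of the lemma follows.

Now let $\cR=\cG\setminus\cG[\cB]$ be the final family, put $\cU=\cR^\uparrow$, and fix $J$ with $|J|<2s$. Given $Z\in\cU^J\setminus\cU$, choose an inclusion-minimal $B\subseteq J\setminus Z$ with $Z\cup B\in\cU$. Then $B\ne\emptyset$. By minimality, every member of $\cR$ contained in $Z\cup B$ contains $B$. Thus
\[
Z\cup B\in\cR^\uparrow\setminus(\cR\setminus\cR[B])^\uparrow.
\]
The family on the right has measure less than $(6s)^{-|B|}\nu(\cR)$, because the process has stopped. For fixed $B$, the set $Z\cup B$ determines $Z$. Consequently
\[
\mu(\cU^J\setminus\cU)\le\nu(\cR)\sum_{\emptyset\ne B\subseteq J}(6s)^{-|B|}\le(e^{1/3}-1)\nu(\cR)\le\nu(\cR)/2.
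\]
So $1-\mu(\cU^J)\ge\nu(\cR)/2\ge e^{-L}$. Proposition \ref{propkey} (ii) and \eqref{lambda} give the second inequality.
\end{proof}

We apply the lemma at the nodes of a rooted tree. Each node is labeled by a subset of $[n]$, and labels may repeat. The root is $\emptyset$. The children of a node $X$ are the sets $X\cup B$ with $B\in\cB_X$, where $\cB_X$ is a family of non-empty subsets of $[n]\setminus X$. Suppose that $\sum_{B\in\cB_X}K^{-|B|}\le1/2$ at every node. Then the nodes at depth $i$ contribute at most $2^{-i}$ to the sum of $K^{-|X|}$, and so
\begin{equation}\label{tree}
\sum_{\mbox{\scriptsize nodes }X}K^{-|X|}\le2.
\end{equation}

Let $\cF$ be an up-set in $2^{[n]}$. Call a set $X$ \emph{$s$-robust} for $\cF$ if
\begin{equation}\label{robust}
\mu\big(\{Z\subseteq[n]:X\cup(Z\setminus Y)\in\cF\}\big)>1/2\quad\mbox{for every }Y\subseteq[n]\mbox{ with }|Y|\le s.
\end{equation}

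\medskip
\noindent{\bf Algorithm.} The input is an integer $s\ge t$, the weight $w$ and an up-set $\cF$. Start with $\cS=\emptyset$ and the root $\emptyset$. At each node $X$, apply the first rule that is applicable.
\begin{itemize}
\item[(a)] If $|X|\ge s$, make $X$ a leaf and discard $\cF[X]$.
\item[(b)] If $X$ is $s$-robust for $\cF$, make $X$ a leaf and add it to $\cS$.
\item[(c)] Otherwise choose $Y$ for which \eqref{robust} fails, and put
\[
\cG=\{A\setminus X:A\in\cF[X],\ (A\setminus X)\cap Y=\emptyset\}.
\]
Then $\mu(\cG^\uparrow)\le1/2$. Let $\cB$ be given by Lemma \ref{lemregular} with $L=2$, and put $\cB_X=\cB\cup\{\{y\}:y\in Y\setminus X\}$. Discard the members of $\cF[X]$ that contain no child of $X$.
\end{itemize}
The labels grow along every branch, so the algorithm terminates. Its output is $\cS$.

\medskip
\noindent{\bf Proof of Theorem \ref{thmapprox}.} We may assume that $\Delta_t(w_i)=1$. We may also replace each $\cF_i$ by $\cF_i^\uparrow$, which preserves cross $t$-intersection. Let $\cS_i$ be the output of the algorithm for $s$, $w_i$ and $\cF_i$, making the same choices in both runs if the inputs coincide.

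Following a member of $\cF_i$ down the tree, we see that it either contains a member of $\cS_i$ or is discarded at some node. Put $K=100s\le r$. At a node of type (c),
\[
\sum_{B\in\cB_X}K^{-|B|}\le\frac sK+4\cdot\frac{6s}K<\frac12,
\]
so \eqref{tree} holds. The weight discarded at a node $X$ of type (a) is at most $r^{t-|X|}\le K^sr^{t-s}K^{-|X|}$. At a node of type (c), each discarded set has the form $X\cup A$ with $A\in\cG\setminus\cG[\cB]$. By Lemma \ref{lemregular}, their total weight is at most $e^2(288s)^{2s}r^{t-s}K^{-|X|}$. Hence
\[
w_i(\cF_i\setminus\cF_i[\cS_i])\le2e^2(288s)^{2s}r^{t-s}\le(1200s)^{2s}r^{t-s}.
\]

It remains to check cross $t$-intersection. Let $S_1\in\cS_1$ and $S_2\in\cS_2$. Apply \eqref{robust} to $S_1$ with $Y=S_2$, and to $S_2$ with $Y=S_1$. Complementation preserves $\mu$, so there is a partition $[n]=Z_1\cup Z_2$ with
\[
S_1\cup(Z_1\setminus S_2)\in\cF_1\qquad\mbox{and}\qquad S_2\cup(Z_2\setminus S_1)\in\cF_2.
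\]
These two sets meet exactly in $S_1\cap S_2$. Thus $|S_1\cap S_2|\ge t$.\hfill$\square$

\medskip
For the product version we also need a crude bound on one family when the other is small.

\begin{lemma}\label{lemcrude}
Let $L\ge1$, and let $\cF,\cF'$ be cross $t$-intersecting up-sets with $\mu(\cF')\ge2e^{-L}$. Then $w(\cF)\le e^L(144Lt)^{5t}$.
\end{lemma}

\begin{proof}
If $|X|<t$ and $Z\in\cF'$, then $X\cup([n]\setminus Z)\notin\cF$. So the up-set $\cG=\{A\setminus X:A\in\cF[X]\}$ on $[n]\setminus X$ has measure at most $1-2e^{-L}$.

Build a tree in which every node with $|X|\ge t$ is a leaf. At a node with $|X|<t$, let $\cB_X$ be given by Lemma \ref{lemregular} for this $\cG$, with $s=t$. Then \eqref{tree} holds with $K=24Lt$. Every label has size less than $3t$, so there are at most $2K^{3t}$ nodes. At each node $X$, the members of $\cF[X]$ that contain no child of $X$ have weight at most $e^L(144Lt)^{2t}$. This follows from Lemma \ref{lemregular} if $|X|<t$, and from $\Delta_t(w)=1$ otherwise. Every member of $\cF$ is counted at some node, and the bound follows.
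\end{proof}

\section{Erd\H{o}s--Ko--Rado type results via $t$-covers}\label{seccover}

A \emph{$t$-cover} of a family $\cS$ is a set that shares at least $t$ elements with each member of $\cS$. The least size of a $t$-cover is denoted by $\tau_t(\cS)$. The following is the basic estimate of the $t$-cover method (compare \cite[Lemma 3.3]{WL}).

\begin{lemma}\label{lemcover}
Let $w$ be a weakly $(r,t)$-spread weight with $\Delta_t(w)=1$. Let $\cS_1,\cS_2$ be non-empty cross $t$-intersecting families of sets of size at most $s$, and put $\tau_i=\tau_t(\cS_i)$. The following hold.
\begin{itemize}
\item[\rm(i)] $w(\cS_1^\uparrow)\le\binom{\tau_1}t(s/r)^{\tau_2-t}$.
\item[\rm(ii)] If some $t$-set lies in all members of $\cS_1$ but not in all members of $\cS_2$, then $w(\cS_1^\uparrow)\le s/r$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $X$ is not a $t$-cover of $\cS_2$, and choose $S\in\cS_2$ with $|X\cap S|<t$. Then every member of $\cS_1[X]$ contains one of the at most $s$ sets $X\cup\{y\}$ with $y\in S\setminus X$. Applying this once proves (ii).

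For (i), note that each member of $\cS_1$ contains one of the $t$-subsets of a fixed $t$-cover of size $\tau_1$. Extend these subsets $\tau_2-t$ times as above. We obtain at most $\binom{\tau_1}ts^{\tau_2-t}$ sets of size $\tau_2$, one of which lies in each member of $\cS_1$. Finally, $\Delta_{\tau_2}(w)\le r^{t-\tau_2}$.
\end{proof}

Given a $t$-set $T$ and families $\cF_1,\cF_2$, define
\begin{equation}\label{defE}
\cE_i=\{Z\subseteq[n]\setminus T:Z\cap A=\emptyset\mbox{ for some }A\in\cF_i\setminus\cF_i[T]\}\quad\mbox{and}\quad m_i=|\cE_i|/2^{n-t}.
\end{equation}
The family $\cE_i$ is closed under taking subsets, and $m_i=0$ exactly when $\cF_i=\cF_i[T]$. If $\cF_1,\cF_2$ are cross $t$-intersecting, then
\begin{equation}\label{missing}
Z\cup T\notin\cF_1\quad\mbox{for all }Z\in\cE_2,
\end{equation}
and the same holds with the indices exchanged. So $m_2$ measures how much of the star is denied to $\cF_1$. The following stability result shows that $m_2$ also bounds how much $\cF_2$ gains outside the star.

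\begin{proposition}\label{propstab}
Under the hypotheses of Theorem \ref{thmmain}, suppose that
\[
w_1(\cF_1)w_2(\cF_2)\ge\tfrac14\Delta_t(w_1)\Delta_t(w_2).
\]
Then there is a $t$-set $T$ such that, with the notation of \eqref{defE},
\[
w_i(\cF_i\setminus\cF_i[T])\le\tfrac18m_i\Delta_t(w_i)\quad\mbox{for }i=1,2.
\]
\end{proposition}

\begin{proof}
Normalize so that $\Delta_t(w_i)=1$. Replacing $\cF_i$ by $\cF_i^\uparrow$ does not change $\cE_i$, so we may assume that both families are up-sets. Put $a_i=w_i(\cF_i)$ and $s=2t\lceil\log(2t)\rceil$. Then $2t\le s\le(2t)^2$, and hence
\begin{equation}\label{st}
s^t\le(2t)^{2t}\le2^s.
\end{equation}
Let $\eta>0$ be a small absolute constant. Since $r\ge Cs^2/16$ and $s-t\ge s/2$, we can choose $C$ so large that $s^2/r\le\eta$ and
\[
\varepsilon:=(1200s)^{2s}r^{t-s}=(1200s)^{2t}\left(\frac{(1200s)^2}r\right)^{s-t}\le4800^s\left(\frac{16\cdot1200^2}C\right)^{s/2}\le\eta^s.
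\]
Let $\cS_1,\cS_2$ be given by Theorem \ref{thmapprox}.

\medskip
\noindent{\bf Case 1.} One of $\cS_1,\cS_2$ is empty.

We show that this case cannot occur. Say $\cS_2=\emptyset$, so that $a_2\le\eta^s$. Put $L=\max\{8s,\ln(2/\mu(\cF_2))\}$. By \eqref{st},
\[
t^t\le L^t\le2^s(L/s)^s\le e^{2L},
\]
and also $144^t\le e^L$. So Lemma \ref{lemcrude} gives $a_1\le e^{26L}$.

We claim that $a_2\le\eta^{L/8}$. This is clear if $L=8s$. Otherwise $\mu(\cF_2)=2e^{-L}$ and $L>8s\ge16t$. The integer $s'=\lfloor L/4\rfloor$ then satisfies $s'-t\ge L/8$ and $16^{s'}\le2^L\le e^L/4$. Proposition \ref{propkey} (i) and \eqref{lambda} give
\[
a_2\le2\mu(\cF_2)16^{s'}r^{t-s'}\le r^{-L/8}\le\eta^{L/8}.
\]
Hence $a_1a_2\le(e^{26}\eta^{1/8})^L<1/4$ for small $\eta$, a contradiction.

\medskip
\noindent{\bf Case 2.} Both $\cS_1$ and $\cS_2$ are non-empty.

Put $b_i=w_i(\cS_i^\uparrow)$ and $\tau_i=\tau_t(\cS_i)$, so that $a_i\le b_i+\varepsilon$ and $t\le\tau_i<s$. Lemma \ref{lemcover} (i) gives $b_i\le2^s$. Therefore $b_1b_2\ge a_1a_2-2^{s+2}\varepsilon>1/8$. Since $\binom\tau t\le(t+1)^{\tau-t}\le s^{\tau-t}$, the same lemma gives
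\[
b_1b_2\le(s^2/r)^{\tau_1+\tau_2-2t}\le\eta^{\tau_1+\tau_2-2t}.
\]
Thus $\tau_1=\tau_2=t$. In particular $b_2\le1$, and some $t$-set $T$ lies in all members of $\cS_1$. As $b_1>1/8>s/r$, Lemma \ref{lemcover} (ii) shows that $T$ also lies in all members of $\cS_2$. It follows that
\[
w_i(\cF_i\setminus\cF_i[T])\le\varepsilon\le\eta^s\quad\mbox{for }i=1,2.
\]

If $m_i\ge16^{-s}/2$, then $\eta^s\le m_i/8$ and we are done. Otherwise consider
\[
\cU=\{X\subseteq[n]:[n]\setminus(X\cup T)\in\cE_i\}.
\]
This is an up-set of measure $m_i$, and it contains $\cF_i\setminus\cF_i[T]$. By Proposition \ref{propkey} (i) and \eqref{lambda},
\[
w_i(\cU)\le2m_i16^sr^{t-s}\le2m_i(16/\sqrt r)^s\le m_i/8.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmmain}.} Normalize so that $\Delta_t(w_i)=1$, put $a_i=w_i(\cF_i)$, and suppose that $a_1a_2\ge1$. Let $T$ be given by Proposition \ref{propstab}. On the subsets of $[n]\setminus T$, both $Z\mapsto w_1(Z\cup T)$ and the indicator function of $\cE_2$ are decreasing. Harris' inequality gives
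\begin{equation}\label{harris}
\sum_{Z\in\cE_2}w_1(Z\cup T)\ge m_2\sum_{A\supseteq T}w_1(A).
\end{equation}
Together with \eqref{missing}, this yields $w_1(\cF_1[T])\le1-m_2$. Hence $a_1\le1-m_2+m_1/8$. In the same way, $a_2\le1-m_1+m_2/8$. Therefore
\[
2\le2\sqrt{a_1a_2}\le a_1+a_2\le2-\tfrac78(m_1+m_2).
\]
So $m_1=m_2=0$ and $a_1=a_2=1$. This proves the inequality and the statement about equality. For the last assertion, take $\cF_1=\cF_2$ and let both weights be the indicator function of the hereditary family.\hfill$\square$

\medskip
To pass to a single level of a hereditary family, we use the familiar fact that its low levels grow quickly.

\begin{lemma}\label{lemlevels}
Let $r\ge1$, and let $\cE$ be a hereditary family with $\beta(\cE)\ge(2r+1)p$. Then
\[
|\cE^{(\le p-j)}|\le2(2r)^{-j}|\cE^{(p)}|\quad\mbox{for }0\le j\le p.
\]
\end{lemma}

\begin{proof}
Let $i<p$. Each member of $\cE^{(i)}$ lies in at least $\beta(\cE)-i\ge2rp$ members of $\cE^{(i+1)}$. Each member of $\cE^{(i+1)}$ has at most $p$ subsets of size $i$. So $|\cE^{(i)}|\le|\cE^{(i+1)}|/(2r)$, and the lemma follows by summing a geometric series.
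\end{proof}

\noindent{\bf Proof of Theorem \ref{thmlevels}.} Put $r=r_0(t)$, $p_i=k_i-t$ and $D_i=\Delta_t(\cA_i)$. Let $w_i$ be the indicator function of the hereditary family $\cH_i^{(\le k_i)}$. Since $2k\le2t(k-t+1)\le r(k-t+1)$, we have
\begin{equation}\label{room}
\beta(\cH_i)-t-k\ge(2r+1)(k-t)\ge(2r+1)p_i.
\end{equation}

Let $S\in\cH_i$ have size $t+j$, where $0\le j\le p_i$, and let $T'$ be a $t$-subset of $S$. The family $\cE=\{A\setminus T':A\in\cH_i[T']\}$ is hereditary, and $\beta(\cE)\ge\beta(\cH_i)-t$. The map $A\mapsto A\setminus S$ embeds $\cH_i^{(\le k_i)}[S]$ in $\cE^{(\le p_i-j)}$. By Lemma \ref{lemlevels},
\[
\Delta_{t+j}(w_i)\le2(2r)^{-j}D_i.
\]
For $j>p_i$ the left side is zero. Hence $D_i\le\Delta_t(w_i)\le2D_i$, and $w_i$ is weakly $(r,t)$-spread.

Suppose that $|\cF_1||\cF_2|\ge D_1D_2$. Then Proposition \ref{propstab} applies and gives a $t$-set $T$ with
\begin{equation}\label{outside}
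|\cF_i\setminus\cF_i[T]|\le m_iD_i/4\quad\mbox{for }i=1,2.
\end{equation}
We claim that
\begin{equation}\label{inside}
|\cF_1[T]|\le(1-m_2/2)D_1.
\end{equation}

Put $\cE'=\{Z\in\cE_2:Z\cup T\in\cH_1\}$. By \eqref{harris}, we have $|\cE'^{(\le p_1)}|\ge m_2|\cA_1[T]|$. If $\cE'$ is empty, then $m_2|\cA_1[T]|=0$ and the claim is trivial. Otherwise let $Z\in\cE'$. Choose $A\in\cF_2\setminus\cF_2[T]$ disjoint from $Z$, and a maximal member $M$ of $\cH_1$ containing $Z\cup T$. Then
\[
Z\subseteq M\setminus(T\cup A)\in\cE'.
\]
So $\cE'$ is a hereditary family with $\beta(\cE')\ge\beta(\cH_1)-t-k$. By \eqref{room} and Lemma \ref{lemlevels}, we get $|\cE'^{(p_1)}|\ge m_2|\cA_1[T]|/2$. For each $Z\in\cE'^{(p_1)}$, the set $Z\cup T$ belongs to $\cA_1[T]$, and by \eqref{missing} it does not belong to $\cF_1$. This proves \eqref{inside}.

Combining \eqref{outside} with \eqref{inside} and its counterpart for $\cF_2$, we obtain
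\[
2\le\frac{|\cF_1|}{D_1}+\frac{|\cF_2|}{D_2}\le2-\frac{m_1+m_2}4.
\]
Thus $m_1=m_2=0$, so $\cF_i\subseteq\cA_i[T]$ for $i=1,2$. Now $|\cF_1||\cF_2|\ge D_1D_2$ forces $\cF_i=\cA_i[T]$ and $|\cA_i[T]|=D_i$. Conversely, such a pair clearly attains the bound.\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thmsigned}.} We reduce the statement to Theorem \ref{thmmain} by the usual compression of signs. For $a\in[n]$ and $c\in[q]\setminus\{1\}$, the \emph{$(a,c)$-shift} of a family replaces the element $(a,c)$ by $(a,1)$ in each member containing it, unless the new set already belongs to the family. It maps subfamilies of $\cA_i$ to subfamilies of $\cA_i$ of the same size. When applied to both families of a pair, it preserves cross $t$-intersection (see \cite{Fshift}). After finitely many shifts, $(\cF_1,\cF_2)$ becomes a pair $(\cG_1,\cG_2)$ that no shift changes.

For a signed set $A$, put $\pi(A)=\{a:(a,1)\in A\}$. Let $A\in\cG_1$ and $B\in\cG_2$. Changing the signs of all elements of $A\cap B$ to $1$ turns $A$ into a member of $\cG_1$. This member meets $B$ in exactly $|\pi(A)\cap\pi(B)|$ elements. Hence $\pi(\cG_1)$ and $\pi(\cG_2)$ are cross $t$-intersecting.

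For $X\subseteq[n]$, the number of $A\in\cA_i$ with $\pi(A)=X$ is
\[
w_i(X)=\sum_{K\in\cK_i[X]}(q-1)^{|K\setminus X|}.
\]
This weight is decreasing. For every $S\subseteq[n]$,
\begin{equation}\label{signeddeg}
\sum_{X\supseteq S}w_i(X)=\sum_{K\in\cK_i[S]}q^{|K|-|S|}.
\end{equation}
The right side is also the number of members of $\cA_i$ containing any given signing of $S$. So $\Delta_j(w_i)=\Delta_j(\cA_i)$ for all $j$, and Theorem \ref{thmmain} gives
\[
|\cF_1||\cF_2|\le w_1(\pi(\cG_1))\,w_2(\pi(\cG_2))\le\Delta_t(\cA_1)\Delta_t(\cA_2).
\]
If equality holds, then $\cG_1$ and $\cG_2$ are largest $t$-stars with a common center.

It remains to undo the shifts. Suppose that the $(a,c)$-shift turns a cross $t$-intersecting pair into non-empty $t$-stars $\cA_1[T]$ and $\cA_2[T]$. We show that the pair already consisted of $t$-stars with a common center. A second application of the same shift changes nothing, so $(a,c)\notin T$. If $(a,1)\notin T$, then both stars are invariant under exchanging $(a,1)$ and $(a,c)$, and so the shift moved no set.

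Now let $(a,1)\in T$. Call $A\in\cA_1[T]$ and $B\in\cA_2[T]$ \emph{partners} if $A\cap B=T$. If exactly one of two partners had been moved, then their preimages would share only $t-1$ elements. So both or neither were moved. Since $q\ge3$, any two members of one star have a common partner in the other: take any member of the other star and change its signs outside $T$ so as to avoid both. Hence either no set was moved or every set was moved. In both cases the original families were $t$-stars with a common center. Induction on the number of shifts completes the characterization of equality.

Finally, \eqref{signeddeg} shows that $\Sigma_q(\cK)$ is weakly $(q,t)$-spread whenever $\cK$ has a member of size at least $t$. So the hypothesis holds for all such $\cK$ when $q\ge r_0(t)$, and Conjecture \ref{conjS} follows.\hfill$\square$

\section{Concluding remarks}\label{secremarks}

\subsection{The dependence on $t$}

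We have not reached the sharp thresholds. In particular, Conjecture \ref{conjH} and the Holroyd--Talbot conjecture remain open in their exact form, and we made no attempt to optimize $C$. When $\log k$ is small compared with $t^2\log^2(2t)$, the range obtained by Kupavskii \cite{Kher} for a single family can be wider than ours.

The exponent $2$ in $r_0(t)$ comes from two steps. Lemma \ref{lempsi} bounds Fourier level $2s$ in terms of the degree $\Delta_s$, and Lemma \ref{lemsupport} (ii) pays a factor of order $s$ for each level that it removes. The example following Theorem \ref{thmmain} shows that the threshold is at least linear in $t$.

\begin{problem}
Does Theorem \ref{thmmain} hold for $r\ge Ct$, with $C$ an absolute constant?
\end{problem}

\subsection{Other forbidden configurations}

Cross $t$-intersection is used in the proof of Theorem \ref{thmapprox} only in the last step. The algorithm itself approximates an arbitrary up-set by its robust sets. It works with the uniform measure on the cube, and so it is suited to conditions on pairs of sets. It would be interesting to find a version for conditions on three or more sets, such as the absence of a matching of a given size.

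\begin{thebibliography}{99}
\setlength{\itemsep}{-1pt}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, Ann. of Math. 194 (2021) 795--815.

\bibitem{Bonami} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, Ann. Inst. Fourier 20 (1970) 335--402.

\bibitem{BorgH} P. Borg, Extremal $t$-intersecting sub-families of hereditary families, J. Lond. Math. Soc. 79 (2009) 167--185.

\bibitem{BorgS} P. Borg, On $t$-intersecting families of signed sets and permutations, Discrete Math. 309 (2009) 3310--3317.

\bibitem{CLL} F. Chang, H. Liu and M. Liu, A proof of Chv\'atal's conjecture via a sharp correlation inequality, preprint, 2026 (cited from memory).

\bibitem{Chvatal} V. Chv\'atal, Intersecting families of edges in hypergraphs having the hereditary property, in: Hypergraph Seminar, Lecture Notes in Math. 411, Springer, 1974, 61--66.

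\bibitem{DF} I. Dinur and E. Friedgut, Intersecting families are essentially contained in juntas, Combin. Probab. Comput. 18 (2009) 107--122.

\bibitem{EFF} D. Ellis, Y. Filmus and E. Friedgut, Chv\'atal's conjecture: a proof from The Book, preprint, 2026 (cited from memory).

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 12 (1961) 313--320.

\bibitem{Frankl} P. Frankl, The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$, in: Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 365--375.

\bibitem{Fshift} P. Frankl, The shifting technique in extremal set theory, in: Surveys in Combinatorics 1987, London Math. Soc. Lecture Note Ser. 123, Cambridge Univ. Press, 1987, 81--110.

\bibitem{Harris} T.E. Harris, A lower bound for the critical probability in a certain percolation process, Proc. Cambridge Philos. Soc. 56 (1960) 13--20.

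\bibitem{HT} F. Holroyd and J. Talbot, Graphs with the Erd\H{o}s--Ko--Rado property, Discrete Math. 293 (2005) 165--176.

\bibitem{KL} N. Keller and N. Lifshitz, The junta method for hypergraphs and the Erd\H{o}s--Chv\'atal simplex conjecture, Adv. Math. 392 (2021) 107991.

\bibitem{Kher} A. Kupavskii, Intersection theorems for uniform subfamilies of hereditary families, arXiv:2311.02246.

\bibitem{Kpart} A. Kupavskii, Erd\H{o}s--Ko--Rado type results for partitions via spread approximations, European J. Combin. 132 (2026) 104288.

\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, Adv. Math. 445 (2024) 109653.

\bibitem{OD} R. O'Donnell, Analysis of Boolean Functions, Cambridge University Press, 2014.

\bibitem{WL} J. Wen and B. Lv, A unified approach to cross-intersection problems with applications to Hilton--Milner type theorems and stability, arXiv:2607.03315.

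\bibitem{Wilson} R.M. Wilson, The exact bound in the Erd\H{o}s--Ko--Rado theorem, Combinatorica 4 (1984) 247--257.

\end{thebibliography}
\end{document}
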